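# Optimal Algorithms for Cycle Detection with Bounded Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

In the *cycle detection* problem we are given a function $f$ and a value $x_0$, and must find a repetition in the sequence $x_0, f(x_0), f(f(x_0)),\dots$. If the sequence takes $n$ distinct values, then $n$ evaluations of $f$ are necessary, and they suffice when every value can be stored. When only $M$ values can be stored and tested for equality, the optimal number of evaluations has been known since the early 1980s to lie between roughly $n(1+1/M)$ and $n(1+2/M)$.

We close this gap: the deterministic optimum is $n(1+(\ln 4+o(1))/M)$. We also solve the randomized problem, where the optimal expected number of evaluations is $n(1+(c+o(1))/M)$ with
$$c=\Big(\int_2^4\frac{dx}{\ln x}\Big)^{-1}\approx 0.520 .$$
For the harder task of computing the period and the point where the cycle begins, the optimal constants are $\ln 4$ and $2c$, respectively. All lower bounds allow the algorithm to restart and to recompute earlier values in any way.

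## 1 Introduction

Iterating a function on a finite set always leads into a cycle. Finding that cycle is the main step in testing pseudorandom generators, in Pollard's rho method [11], and in searching for hash collisions. Write $x_{i+1}=f(x_i)$. There are a *tail length* $\mu\ge0$ and a *period* $\lambda\ge1$ such that, for $p<p'$, we have $x_p=x_{p'}$ exactly when $p\ge\mu$ and $\lambda$ divides $p'-p$. The first repeated value is $x_n$, where $n=\mu+\lambda$.

In applications $n$ is unknown and usually far larger than the available memory. An algorithm must therefore discard values before it knows which of them lie on the cycle, and it pays for this with extra evaluations.

Fich [7] studied how many evaluations are needed with $M$ memory locations, and proved a lower bound of $n(1+\frac1{M-1})$. The method of Sedgewick, Szymanski and Yao [12] stores equally spaced values and doubles the spacing when memory is full. It gives an upper bound of $n(1+\frac{2+o(1)}M)$. To our knowledge, this factor of two in the overhead has not been narrowed since, and no tight bound was known for randomized algorithms.

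### 1.1 Main Results

We consider two tasks. *Detection* asks for any repetition, and *location* asks for $\mu$ and $\lambda$. For each task, with or without randomization, we show that the best asymptotic ratio between the number of evaluations and $n$ is
$$1+\frac cM+O(M^{-4/3}),$$
with $c$ as in Table 1. Throughout the paper,
$$I=\int_2^4\frac{dx}{\ln x}\approx1.9224 .$$

| | Deterministic (Theorems 4 and 9) | Randomized (Theorems 10 and 13) |
|---|---|---|
| Detection | $\ln4\approx1.386$ | $1/I\approx0.520$ |
| Location | $\ln4\approx1.386$ | $2/I\approx1.040$ |

*Table 1: The optimal constant $c$. For deterministic detection, the previous bounds were $1\le c\le2$.*

The deterministic results rest on a connection with *online checkpointing*, whose optimal constant $\ln4$ is due to Bringmann et al. [6] and Bar-On et al. [3]. A checkpointing algorithm can only store the present state, whereas a cycle-finding algorithm can go back and recompute. We give a reduction showing that the checkpointing lower bound applies nonetheless.

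The randomized results are the main technical part. The algorithm draws the spacing of its stored values from a density proportional to $1/\ln y$ on $[2,4]$. The matching lower bound comes from an inequality for partitions that become coarser over time.

**Discussion and future directions.** We work in Fich's model, in which values are accessed through equality tests and only evaluations are charged. Our lower bounds do not cover algorithms that inspect the bits of a value. We determine the leading term of the overhead as $M$ grows, and leave open the exact ratio for a fixed $M\ge3$. Our upper bounds hold on every instance, so they apply to random mappings too, but the best constant for that distribution may be smaller.

### 1.2 Related Work

**Cycle detection with little memory.** The algorithms of Floyd (see [9, Section 3.1]) and Brent [5] store two values and detect a cycle within $3n$ evaluations. Gosper's algorithm [8] stores $O(\log n)$ values, and keeps each for a time determined by the largest power of two dividing its index. Fich [7] and Allender and Klawe [2] prove lower bounds for two memory locations and for restricted classes of algorithms.

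**Cycle detection with a table.** Sedgewick, Szymanski and Yao [12] also charge for table searches, and show that the optimal cost is then $n(1+\Theta(M^{-1/2}))$. Nivasch [10] uses a total order on the values, and obtains a small expected overhead on random mappings.

**Online checkpointing.** Here an algorithm maintains $k$ checkpoints in a growing time interval $[0,t]$ and tries to keep the longest gap short [1]. Bringmann et al. [6] achieve gaps of $(\ln4+o(1))t/k$ when $k$ is a power of two. Bar-On et al. [3] achieve this for all $k$ and prove a matching lower bound. The same constant appears in the work of de Bruijn and Erdős [4] on sequences of points on a circle. Our Lemma 6 is a discrete form of the lower bound of [3], and our algorithm adapts their recursive geometric scheme.

## 2 The Cycle Detection Problem

An algorithm has $M\ge2$ *registers*, each initially holding $x_0$. In one step it may

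- load $x_0$ into a register, or copy one register to another;
- apply $f$ to a register and write the result into a register; or
- test two registers for equality.

Its control has unlimited memory and computing power, but learns about the values only from the tests. Thus its behavior depends only on the pair $(\mu,\lambda)$, which we call an *instance* of *length* $n=\mu+\lambda$. Every such pair is allowed.

A detection algorithm must output some $p<p'$ with $x_p=x_{p'}$. A location algorithm must output $(\mu,\lambda)$. A randomized algorithm must halt with a correct output with probability 1 on every instance. There are countably many instances, so fixing its random choices almost surely gives a correct deterministic algorithm.

Let $T(\mu,\lambda)$ be the number of evaluations. The *ratio* of the algorithm is
$$\limsup_{n\to\infty}\ \max_{\mu+\lambda=n}\frac{\mathbb E\,T(\mu,\lambda)}{n}.$$

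Fix a correct deterministic algorithm. The *index* of a register is the number of applications of $f$ that led from $x_0$ to its content. The *front* is the largest index produced so far. An evaluation is *fresh* if it increases the front. Otherwise it is a *repeat*, and the index it produces is *repeated*. The number of evaluations is always the front plus the number of repeats.

A *match* is a successful test between registers with different indices. The *free run* is the run in which every test between different indices fails. The run on any instance agrees with the free run until its first match. The three statements below are proved in Appendix A.

**Claim 1.** *On every instance $(\mu,\lambda)$ the algorithm makes a match. A location algorithm makes a match whose smaller index is $\mu$.*

A match requires an index of at least $n$. Hence $T\ge n$, and the front of the free run is unbounded.

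To handle recomputation, we give each register an *anchor*. It is 0 initially and after loading $x_0$. A fresh evaluation sets the anchor of its result to the new index. A copy or a repeat passes on the anchor of its argument. Let $C_n$ consist of 0 and the anchors of all registers at the moment when the front of the free run reaches $n$.

**Claim 2.** *Consider the free run, or the run on an instance of length at least $n$.*

1. *If a register has anchor $s$ and index $p$, then $s\le p$ and each of $s+1,\dots,p$ has been repeated.*
2. *Once the front has reached $n$, every anchor that is at most $n$ belongs to $C_n$.*

In particular,
$$\{0,n\}\subseteq C_n\subseteq\{0,\dots,n\},\qquad C_{n+1}\subseteq C_n\cup\{n+1\},\qquad |C_n\setminus\{0,n\}|\le M-1. \tag{1}$$
If $a<s$ are consecutive elements of $C_n$, we call $(a,s]$ a *gap* of $C_n$, of length $s-a$.

**Lemma 3.** *Let $(\mu,\lambda)$ have length $n$, and let $\mu$ lie in the gap $(a,s]$ of $C_n$. Suppose that $\mu$ is not repeated before the first match. Then the front at the first match is at least $n+s-\mu$. If moreover the algorithm solves location and $\mu<s$, then $T(\mu,\lambda)\ge n+s-a$.*

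## 3 The Deterministic Problem

### 3.1 The Lower Bound

**Theorem 4.** *Every deterministic algorithm for detection or location has ratio at least*
$$2-4^{-1/(M-1)}=1+\frac{\ln4}{M}-O(M^{-2}).$$

This exceeds $1+\frac1{M-1}$ for every $M\ge4$. The theorem follows from two lemmas. Let $T^*(n)=\max_{\mu+\lambda=n}T(\mu,\lambda)$.

**Lemma 5.** *Every gap of $C_n$ has length at most $T^*(n)-n+1$.*

**Lemma 6** (cf. [3])**.** *Let $0<\gamma<1$, and let the sets $C_n$ satisfy (1). If all gaps of $C_n$ have length at most $\gamma(n-1)$ for all large $n$, then $(1-\gamma)^{M-1}\le\frac14$.*

*Proof ideas.* For Lemma 5, we start the cycle at the first index of the gap that is not repeated. Each repeat can push this index forward by one, but it also costs one evaluation. For Lemma 6, deleting an element merges two gaps, so the deletions form a binary tree. A potential on this tree bounds the total time that the elements must be kept, measured on a logarithmic scale. The full proofs are in Appendix B.1.

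### 3.2 An Asymptotically Optimal Algorithm

We can afford a gap of order $n/M$ around $\mu$. Thus the stored indices near $\mu$ should become twice as sparse whenever $n/\mu$ doubles. As in [3], we start from a geometric sequence and repeatedly drop every second term. We add parameters that will later be randomized, and a second, short-lived sequence that makes location cheap.

Given $K\ge4$, let $J=\lfloor\frac12\log_2K\rfloor$. Given $y\in[2,4]$ and $\theta\in[0,2^J)$, let $\delta=(\ln y)/K$. We define two families of positive reals, called *marks*. Each mark has an *expiry factor*.

- The *main marks* are $e^{\delta(i+\theta)}$ for $i\in\mathbb Z$. The *level* of such a mark is the largest $j\le J$ for which $2^j$ divides $i$. Its expiry factor is $E_j=2^{j-1}y\,e^{2^j\delta}$ if $j<J$, and $E_J=4K^2$ if $j=J$.
- The *fine marks* are $e^{iK^{-3/2}}$ for $i\in\mathbb Z$. Their expiry factor is $e^{13/K}$.

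A mark $\sigma$ with expiry factor $E$ is *live* at time $t$ if $\sigma<t\le E\sigma$. For integers $t\ge1$, let
$$S_t=\{0\}\cup\{\lfloor\sigma\rfloor:\sigma\text{ is live at time }t\}.$$
Since $S_{t+1}\subseteq S_t\cup\{t\}$, the values with indices in $S_t$ can be maintained without repeats. The second phase of Algorithm 1 restarts from a stored value, as in [12].

> **Algorithm 1.** Parameters: $K,y,\theta$.
>
> *Detection phase.*
>
> 1. For $t=1,2,\dots$, compute $x_t$ and compare it with $x_s$ for all $s\in S_t$. Stop at the first match $x_s=x_t$, and set $\lambda=t-s$.
>
> *Location phase.*
>
> 2. If $s=0$, output $(0,\lambda)$. Otherwise let $a$ be the largest element of $S_t$ below $s$, and let $S=S_t\cup\{t\}$.
> 3. Compute $x_i$ for $i=a+1,a+2,\dots$, testing $x_i=x_{i+\lambda}$ whenever $i+\lambda\in S$. Stop at the first success. Keep a copy of $x_{i_0}$, where $i_0$ is the last $i$ whose test failed, or $i_0=a$ if there is none.
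> 4. Compute $x_{i_0+\lambda}$ from the largest index in $S$ that is at most $i_0+\lambda$.
> 5. Starting at $i=i_0$, advance $x_i$ and $x_{i+\lambda}$ together until they are equal. Output $(i,\lambda)$.

The next two lemmas are proved in Appendix B.2. Their implied constants are absolute.

**Lemma 7.** *Algorithm 1 uses at most $K+O(\sqrt K\log K)$ registers.*

**Lemma 8.** *Algorithm 1 is correct. If $\mu\ge n/K^2$, let $j^*$ be the least integer $j\ge0$ with $n/\mu<2^{j-1}y$, and let $g=2^{j^*}\delta\mu$. Otherwise let $g=0$. Then*

1. *the detection phase makes at most $n+ug+O(nK^{-3/2})$ evaluations, where $u\in[0,1)$ is uniformly distributed if $y$ is fixed and $\theta$ is uniform;*
2. *the two phases together make at most $n+g+O(nK^{-3/2})+3$ evaluations.*

**Theorem 9.** *For large $M$, detection and location have deterministic algorithms with ratio at most $1+\frac{\ln4}{M}+O(M^{-3/2}\log M)$.*

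*Proof.* By Lemma 7 we may take $K=M-O(\sqrt M\log M)$. Let $y=4$ and $\theta=0$. When $j^*$ is defined we have $2^{j^*}\le n/\mu$, so in all cases $g\le n(\ln4)/K$. Now apply Lemma 8. ∎

## 4 The Randomized Problem

Against a randomized algorithm, the adversary cannot place $\mu$ at the start of a longest gap. The cost is governed instead by the sum of the squared gap lengths, and the algorithm can trade occasional long gaps for short ones.

### 4.1 The Lower Bound

Let $\alpha=2$ for detection and $\alpha=1$ for location.

**Theorem 10.** *Every randomized algorithm has ratio at least $1+\dfrac{2}{\alpha IM}-O(M^{-4/3})$.*

The first lemma relates squared lengths to evaluations. For a correct deterministic algorithm, let $R_Z$ be the set of indices repeated in the free run before the front reaches $Z$.

**Lemma 11.** *We have $|R_Z|\le T(0,Z)-Z$. If $B\subseteq\{1,\dots,n-1\}\setminus R_{2n}$ lies in a single gap of $C_n$, then*
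$$|B|(|B|-1)\le\alpha\sum_{\mu\in B}\big(T(\mu,n-\mu)-n\big).$$

The second lemma determines the constant. Define $W$ on $[0,\infty)$ by
$$W(j+v-1)=4^{-j}\Big(\frac1{2v}-\frac16\Big)\qquad(j=0,1,\dots;\ 1\le v\le2),$$
and let $w=-W'$, so that $w(j+v-1)=4^{-j}/(2v^2)$. The pieces of both functions agree at the integers. Since $w$ is decreasing, $W$ is convex.

**Lemma 12.** *Let $L\ge2$ be an integer, and let $Y$ be a finite set whose elements have positive weights with sum $\Lambda$. Let $(P_\tau)_{0\le\tau\le L}$ be partitions of $Y$ that become coarser as $\tau$ grows. Let $\nu(\tau)$ be the number of blocks of $P_\tau$, and let $Q(\tau)$ be the sum of their squared weights. Then*
$$2\Lambda\le\int_0^L\big(\nu(\tau)+w(\tau)Q(\tau)\big)\,d\tau+3\cdot4^{-L}Q(L).$$

*Proof ideas for Theorem 10.* We take a short window of indices near $m$ and remove the repeated ones. When the front is at $2^\tau m$, the gaps partition what remains. In Lemma 12, the term $\nu$ then counts registers and the term $Q$ counts extra evaluations. Averaging over $\ln m$ bounds the first term by the memory, and Lemma 11 bounds the second by the ratio. The constant arises from the identity $\int_0^\infty2^\tau w(\tau)\,d\tau=\frac12I\ln2$. The full proofs are in Appendix C.

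### 4.2 An Asymptotically Optimal Algorithm

By Lemma 7, the same memory suffices for every $y\in[2,4]$. A smaller $y$ starts with denser marks but thins them earlier. We choose the distribution of $y$ so that $\mathbb E\,g/n$ does not depend on $n/\mu$.

**Theorem 13.** *For large $M$, detection and location have randomized algorithms with ratio at most $1+\dfrac2{\alpha IM}+O(M^{-3/2}\log M)$.*

*Proof.* Run Algorithm 1 with $K=M-O(\sqrt M\log M)$. Draw $y\in[2,4]$ with density $1/(I\ln y)$, and draw $\theta$ uniformly and independently.

Suppose $\mu\ge n/K^2$, and write $n/\mu=2^pr$ with $p\ge0$ an integer and $1\le r<2$. Then $j^*=p$ if $y>2r$, and $j^*=p+1$ otherwise. Hence
$$\mathbb E\,g=\frac{\mu}{IK}\int_2^42^{j^*}dy=\frac{\mu2^p}{IK}\big((4-2r)+2(2r-2)\big)=\frac{2n}{IK}.$$
Since $g$ does not depend on $\theta$, we also get $\mathbb E[ug]=n/(IK)$. If $\mu<n/K^2$, then $g=0$. The theorem follows from Lemma 8. ∎

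**Remark.** The bounds of Theorems 9 and 13 hold on every instance, however short, apart from three additional evaluations for location.

## A Proofs for Section 2

**Proof of Claim 1.** A halting run with no match is also the run on $(\mu',1)$ for every sufficiently large $\mu'$. Its output is wrong once $\mu'$ is large enough.

If no match on $(\mu,\lambda)$ has smaller index $\mu$, then every test has the same answer on $(\mu+1,\lambda)$. A location algorithm would therefore be wrong on one of these two instances. ∎

**Proof of Claim 2.** Part 1 follows by induction on the steps. A load or a fresh evaluation makes the anchor equal to the index. A copy preserves both. A repeat keeps the anchor and raises the index by one, to an index that is thereby repeated.

For part 2, the run agrees with the free run until the front reaches $n$. Every anchor assigned later is 0, is inherited from another register, or exceeds $n$. ∎

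**Proof of Lemma 3.** Let $p<p'$ be the indices in the first match. Then $p\ge\mu$ and $p'\ge p+\lambda\ge n$. Since $\mu$ has not been repeated, Claim 2(1) shows that the register with index $p$ has anchor at least $\mu$. This anchor lies in $C_n$ or exceeds $n$, so it is at least $s$. Thus $p\ge s$ and $p'\ge s+\lambda=n+s-\mu$.

Now consider a location algorithm, and let $\mu<s$. By Claim 1, some register has index $\mu$ after the front has reached $n$. Its anchor is at most $\mu$ and lies in $C_n$, so it is at most $a$. By Claim 2(1), the run contains at least $\mu-a$ repeats. Adding the front gives $T\ge(n+s-\mu)+(\mu-a)$. ∎

## B Proofs for Section 3

### B.1 Proof for Theorem 4

**Proof of Lemma 5.** Each instance of length $n$ follows the free run up to its first match. Take the longest of these initial segments. Let $F$ be its front and $r$ its number of repeats. Then $F\ge n$ and $F+r\le T^*(n)$.

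Given a gap $(a,s]$ of $C_n$, let $\mu$ be the least integer above $a$ that is not repeated in this segment. Then $\mu\le a+1+r$. If $\mu\ge s$, we get
$$s-a\le r+1\le T^*(n)-n+1.$$
If $\mu<s$, Lemma 3 applies to $(\mu,n-\mu)$ and gives $F\ge n+s-\mu\ge n+s-a-1-r$. The same bound follows. ∎

**Proof of Lemma 6.** Let $\eta=-\ln(1-\gamma)$ and $\omega(p)=1-e^{-p}$, so that $\omega(\eta)=\gamma$. Define
$$h(p)=\begin{cases}(p/\eta)\ln4,&0\le p\le\eta,\\ \ln(4\omega(p)/\gamma),&p\ge\eta.\end{cases}$$
We first show that, for $p,q\ge0$ with $p+q\ge\eta$,
$$h(p)+h(q)\le h(p+q)+\ln\frac{e^q\omega(p+q)}\gamma. \tag{2}$$

The right side equals $\ln(4e^q\omega(p+q)^2/\gamma^2)$, which is concave in $(p,q)$. Since $\omega(p+q)=e^{-q}\omega(p)+\omega(q)$, we have $e^q\omega(p+q)^2\ge4\omega(p)\omega(q)$. This proves (2) for $p,q\ge\eta$. If $p=0$ or $q=0$, then (2) holds because its last term is nonnegative.

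The remaining cases follow by concavity, since $h$ is linear on $[0,\eta]$. For $p\le\eta\le q$, interpolate between $(0,q)$ and $(\eta,q)$, and argue likewise for $q\le\eta\le p$. For $p,q\le\eta$, interpolate among $(0,\eta)$, $(\eta,0)$ and $(\eta,\eta)$.

For $s\ge1$, let $d(s)=\sup\{n:s\in C_n\}$. By (1), $s\in C_n$ exactly when $s\le n\le d(s)$. So for every positive integer $Z'$,
$$\sum_{s=1}^{Z'}\ln\frac{\min\{d(s),Z'\}}s=\sum_{n=2}^{Z'}|C_n\setminus\{0,n\}|\ln\frac n{n-1}\le(M-1)\ln Z'. \tag{3}$$

Choose $n_0$ such that the gap bound holds for $n\ge n_0$ and $\ln(1+1/n_0)\le\eta$. Take an integer $Z>n_0$, and let $Z'=\lceil Z/\gamma\rceil$. Starting from $[n_0,Z]$, recursively split each interval $[a,b]$ with $\ln(b/a)>\eta$ at an interior integer $s$ that maximizes $d(s)$.

For each such split we have $b-a\le\gamma d(s)$. This is trivial if $d(s)=\infty$. Otherwise let $n=d(s)+1$. Then $n\ge d(b-1)+1\ge b$, and $C_n$ has no element strictly between $a$ and $b$. So $C_n$ has a gap of length at least $b-a$, and the gap bound applies. We also have $b-a\le\gamma Z'$.

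Put $p=\ln(s/a)$ and $q=\ln(b/s)$. Since $e^q\omega(p+q)=(b-a)/s$, inequality (2) gives
$$h(p)+h(q)-h(p+q)\le\ln\frac{\min\{d(s),Z'\}}s .$$
Sum this over all splits. The left side telescopes: the final intervals contribute $\frac{\ln4}\eta\ln(Z/n_0)$, and the initial interval subtracts at most $\ln(4/\gamma)$. The split points are distinct and the terms in (3) are nonnegative, so
$$\frac{\ln4}\eta\ln\frac Z{n_0}-\ln\frac4\gamma\le(M-1)\ln Z'.$$
Letting $Z\to\infty$ gives $(M-1)\eta\ge\ln4$, as required. ∎

**Proof of Theorem 4.** Suppose the ratio is less than $1+\gamma$, where $0<\gamma<1$. By Lemma 5, all gaps of $C_n$ have length at most $\gamma(n-1)$ for large $n$. Lemma 6 then gives $\gamma\ge1-4^{-1/(M-1)}$. ∎

### B.2 Proofs for Lemmas 7 and 8

**Proof of Lemma 7.** For $j<J$, the logarithms of the level-$j$ marks are spaced $2^{j+1}\delta$ apart. Those of the live ones lie in an interval of length $\ln E_j$. So the number of live marks of level $j$ is at most
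$$\frac{\ln y+(j-1)\ln2}{2^{j+1}\delta}+\frac32 .$$
The first terms are nonnegative. Their sum over all $j\ge0$ is $(\ln y)/\delta=K$, because $\sum_j2^{-j-1}=1$ and $\sum_j(j-1)2^{-j-1}=0$. Hence the levels below $J$ use at most $K+3J/2$ registers.

Level $J$ uses at most $1+\ln(4K^2)/(2^J\delta)=O(\sqrt K\log K)$ registers, and the fine marks use at most $13\sqrt K+1$. A constant number of further registers hold $x_0$, $x_t$ and the values of the location phase. ∎

**Proof of Lemma 8.** Let $x_s=x_t$ be the first match.

*Correctness.* If $p\in S_t$, then $p\in S_{t'}$ for all $p<t'\le t$. Since $s\ge\mu$, a match occurs by time $s+\lambda$, so $t-s$ is the true period. If $s=0$, then $\mu=0$. If $s>0$, then $a<\mu$, since otherwise a match would have occurred at time $a+\lambda<t$. The tests in Steps 3 and 5 succeed exactly when $i\ge\mu$. So Step 3 stops by $i=s$, we have $i_0<\mu$, and Step 5 outputs $\mu$.

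*Marks around $\mu$.* Note that $2^J\delta\le(\ln4)/\sqrt K$ and $E_0\le\dots\le E_J$.

First let $\mu\ge n/K^2$. Put $j=\min\{j^*,J\}$ and $D=2^j\delta$, so that $\mu D\le g$. Let $\sigma^-<\mu\le\sigma^+$ be consecutive among the main marks of level at least $j$. Then $\sigma^+=e^D\sigma^-$. Also $\sigma^+=\mu e^{uD}$, where $u$ is the fractional part of $\theta/2^j-(\ln\mu)/D$. For fixed $y$ and uniform $\theta$, this $u$ is uniform.

We have
$$\lfloor\sigma^+\rfloor+\lambda\le\sigma^+\frac n\mu=\sigma^-e^D\frac n\mu\le E_j\sigma^-.$$
The last step uses the definition of $j^*$ if $j<J$, and $n/\mu\le K^2$ if $j=J$. Thus $\sigma^+$ is live at time $\lfloor\sigma^+\rfloor+\lambda$. Since $\lfloor\sigma^+\rfloor\ge\mu$, the first match occurs no later than this time. It follows that $s\le\sigma^+$ and that $\sigma^-$ is live at time $t$. Therefore $a\ge\lfloor\sigma^-\rfloor$, and
$$s-\mu\le uge^D,\qquad s-a\le ge^D+1. \tag{4}$$
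The definition of $j^*$ gives $2^{j^*}\le2n/\mu$, so $g\le3n/K$. Hence $ge^D=g+O(nK^{-3/2})$ and $ge^D\le12n/K$.

Now let $\mu<n/K^2$, and let $\sigma^+$ be the least level-$J$ mark that is at least $n/K^2$. Then $\sigma^+\le4n/K^2$, and this mark is live at time $\lfloor\sigma^+\rfloor+\lambda\le2n\le E_J\sigma^+$. So $s\le4n/K^2$. This bounds $s-\mu$, and it bounds $s-a$ when $s>0$. Here $g=0$, and we may take $u=\theta/2^J$.

Since $t=n+s-\mu$, part 1 follows. In both cases we also have $t\le ne^{12/K}$.

*The location phase.* Assume $s>0$. Let $b^-<n\le b^+$ be consecutive elements of $S$. Step 3 stops at $i=b^+-\lambda$ and costs $(\mu-a)+(b^+-n)$. We have $i_0+\lambda=\max\{a+\lambda,b^-\}<n$. So Steps 4 and 5 cost
$$(i_0+\lambda-b^-)+2(\mu-i_0)\le2(n-b^-).$$
Adding $t$, the total is at most
$$n+(s-a)+2(b^+-b^-). \tag{5}$$

Let $\varphi^-<n\le\varphi^+$ be consecutive fine marks. Since $n\le t\le ne^{12/K}$, the mark $\varphi^-$ is live at time $t$. The mark $\varphi^+$ is either live or at least $t$. Hence $b^-\ge\lfloor\varphi^-\rfloor$ and $b^+\le\varphi^+$, which gives $b^+-b^-\le O(nK^{-3/2})+1$. Part 2 follows from (5) and the bounds on $s-a$. ∎

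## C Proofs for Section 4

### C.1 Proof for Lemma 11

The run on $(0,Z)$ follows the free run until the front reaches $Z$. Hence $T(0,Z)\ge Z+|R_Z|$.

Let $B$ lie in the gap $(a,s]$, let $\mu\in B$, and write $T=T(\mu,n-\mu)$. If the front has reached $2n$ by the first match, then $T-n\ge n\ge s-a$. Otherwise $\mu$ is not repeated before that match, and Lemma 3 applies. In both cases $T-n\ge s-\mu$. For location we also have $T-n\ge s-a$ unless $\mu=s$.

For detection, the numbers $s-\mu$ are distinct nonnegative integers, so their sum is at least $|B|(|B|-1)/2$. For location, at least $|B|-1$ of the terms are at least $s-a\ge|B|$, and all terms are nonnegative. ∎

### C.2 Proof for Lemma 12

Define $\Delta$ on $[0,\infty)$ by
$$\Delta(z)=2z-\frac{z^2}3\quad(0\le z\le2),\qquad \Delta(2z)=\Delta(z)+1\quad(z\ge1).$$
The values and first derivatives agree at $z=2$, so $\Delta$ is continuously differentiable. The function $\kappa=-\Delta''$ equals $\frac23$ on $(0,2)$ and $\frac23\cdot4^{-j}$ on $(2^j,2^{j+1})$ for $j\ge1$. In particular, $\Delta(z)\ge2z-z^2/3$ for all $z\ge0$.

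**Claim 14.** *For all $z,z'>0$ and $\tau\ge0$,*
$$\Delta(z)+\Delta(z')-\Delta(z+z')\le\tau+2zz'W(\tau).$$

*Proof.* Let $\zeta=\sqrt{zz'}$. We first reduce to the case $z=z'=\zeta$. The left side equals
$$\int_0^z\!\int_0^{z'}\kappa(p+q)\,dq\,dp,$$
and $\kappa$ is a nonnegative combination of indicator functions of intervals $[0,c]$. So it suffices to show that the triangle $\{p,q\ge0,\ p+q\le c\}$ meets the square $[0,\zeta]^2$ in at least as much area as it meets the rectangle $[0,z]\times[0,z']$.

If $c\le\zeta$, the square contains the triangle. If $c\ge2\zeta$, the triangle contains the square. Now let $\zeta<c<2\zeta$. Truncate the sides of the rectangle to length at most $c$, which does not change the intersection. Then enlarge the rectangle inside $[0,c]^2$ until its area is $\zeta^2$ again. Its sides $z_1,z_2$ satisfy $z_1+z_2\ge2\zeta>c$, so it meets the triangle in area
$$\zeta^2-\tfrac12(z_1+z_2-c)^2\le\zeta^2-\tfrac12(2\zeta-c)^2.$$
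The right side is the corresponding area for the square.

It remains to show that $2\Delta(\zeta)-\Delta(2\zeta)\le\tau+2\zeta^2W(\tau)$. The right side is convex in $\tau$, with derivative $1-2\zeta^2w(\tau)$.

- If $\zeta\le1$, its minimum is at $\tau=0$ and equals $2\zeta^2/3=2\Delta(\zeta)-\Delta(2\zeta)$.
- If $\zeta=2^jv$ with $j\ge0$ and $1\le v\le2$, its minimum is at $\tau=j+v-1$ and equals
$$j-1+2v-\frac{v^2}3=\Delta(\zeta)-1=2\Delta(\zeta)-\Delta(2\zeta).$$

This proves the claim. ∎

To prove the lemma, write $z_B$ for the weight of a block $B$, and let
$$\Psi(\tau)=\sum_{B\in P_\tau}\big(\Delta(z_B)+z_B^2W(\tau)-\tau\big).$$
The partition changes finitely often, and each change is a sequence of merges of two blocks. By Claim 14, no merge decreases $\Psi$. Between changes, $\Psi'=-\nu-wQ$. Therefore
$$\Psi(0)\le\Psi(L)+\int_0^L(\nu+wQ)\,d\tau .$$
Since $W(0)=\frac13$, we have $\Psi(0)\ge2\Lambda$.

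To bound $\Psi(L)$, note that every $z>0$ satisfies
$$\Delta(z)\le L+2z^2W(L-1)=L+8z^2W(L).$$
For $z\ge1$ this is Claim 14 with $z'=z$ and $\tau=L-1$. For $z\le1$ it holds because $\Delta(z)\le\frac53<L$. Hence $\Psi(L)\le9W(L)Q(L)=3\cdot4^{-L}Q(L)$, and the lemma follows. ∎

### C.3 Proof for Theorem 10

We may assume that $M$ is large and that the ratio $\rho$ is less than $1+2/M$. Fix any $\varepsilon$ with $\rho-1<\varepsilon\le2/M$. Then $\mathbb E\,T\le(1+\varepsilon)n$ on all sufficiently long instances. Set
$$\xi=M^{-1/3},\qquad L=\lceil\tfrac13\log_2M\rceil,\qquad\beta=M/\ln2 .$$
Summing a geometric series, integrating by parts, and substituting $x=2^v$, we obtain
$$A:=\int_0^\infty2^\tau w(\tau)\,d\tau=\int_1^2\frac{2^{v-1}}{v^2}\,dv=\frac{\ln2}2\int_1^2\frac{2^v}v\,dv=\frac{I\ln2}2 .$$

*One window.* For a large real $m$, let $X$ be the set of integers in $((1-\xi)m,m]$. For $0\le\tau\le L$, let $n_\tau=\lfloor2^\tau m\rfloor+1$.

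Fix the random choices of the algorithm. Let $Y=X\setminus R_{2n_L}$, and give each element of $Y$ weight $\beta/m$. Let $P_\tau$ be the partition of $Y$ induced by the gaps of $C_{n_\tau}$. Two elements $\mu<\mu'$ share a block exactly when $C_{n_\tau}$ has no element in $[\mu,\mu')$. Since $n_\tau>m$, it follows from (1) that these partitions become coarser as $\tau$ grows. It also follows that
$$\nu(\tau)\le1+|C_{n_\tau}\cap X|.$$

Now take expectations over the random choices. Below, $o(1)$ refers to $m\to\infty$ and is uniform in $\tau$. The first part of Lemma 11 gives
$$\mathbb E\,\Lambda\ge\frac\beta m\big(|X|-2\varepsilon n_L\big)=\beta(\xi-2^{L+1}\varepsilon)-o(1).$$
The second part applies to every block of $P_\tau$, because $R_{2n_\tau}\subseteq R_{2n_L}$. Since $T\ge n$ on every instance, we may extend the resulting sum from $Y$ to the fixed set $X$. Thus
$$\mathbb E\,Q(\tau)\le\frac{\beta^2}{m^2}\Big(|X|+\alpha\sum_{\mu\in X}\mathbb E\big[T(\mu,n_\tau-\mu)-n_\tau\big]\Big)\le\alpha\beta^2\xi\varepsilon2^\tau+o(1).$$
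Let $G(m)=\int_0^L|C_{n_\tau}\cap X|\,d\tau$. Lemma 12 yields
$$2\beta(\xi-2^{L+1}\varepsilon)\le L+\mathbb E\,G(m)+\alpha\beta^2\xi\varepsilon\,(A+3\cdot2^{-L})+o(1). \tag{6}$$

*Averaging over windows.* Consider $\int_1^ZG(m)\,dm/m$, and substitute $t=2^\tau m$. For fixed $t$, only the elements of $C_{\lfloor t\rfloor+1}$ other than its two endpoints can be counted, and there are at most $M-1$ of them. Such an element $s$ is counted only when $(1-\xi)t/s<2^\tau\le t/s$. This is a range of $\tau$ of length $\log_2\frac1{1-\xi}$. Hence, almost surely,
$$\int_1^ZG(m)\frac{dm}m\le\beta\ln\frac1{1-\xi}\cdot\ln(2^LZ).$$
Taking expectations and letting $Z\to\infty$ shows that
$$\liminf_{m\to\infty}\mathbb E\,G(m)\le\beta\ln\frac1{1-\xi}.$$

Insert this into (6) and divide by $\beta\xi$:
$$2-\frac{2^{L+2}\varepsilon}\xi\le\frac L{\beta\xi}+\frac1\xi\ln\frac1{1-\xi}+\alpha\beta\varepsilon\,(A+3\cdot2^{-L}).$$
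Each of $2^{L+2}\varepsilon/\xi$, $L/(\beta\xi)$, $\frac1\xi\ln\frac1{1-\xi}-1$ and $\beta\varepsilon2^{-L}$ is $O(M^{-1/3})$. Since $\beta A=IM/2$, we conclude that
$$\frac{\alpha IM}2\,\varepsilon\ge1-O(M^{-1/3}).$$
Letting $\varepsilon$ decrease to $\rho-1$ proves the theorem. ∎
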